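# The exact rate of uniform in time propagation of chaos for Moran models without uniform ergodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cloez and Corujo proved that a Moran model with additive selection approximates its mean-field limit at rate $1/\sqrt N$, in every $\mathbb L^p$ and uniformly in time, when the limit is uniformly ergodic. We replace uniform ergodicity by weighted exponential convergence and a Lyapunov condition. The rate is then governed by one exponent $\alpha_*\in(1,\infty]$, which measures the integrability of the Feynman–Kac semigroup under the quasi-stationary distribution. We prove a uniform in time inequality of Fuk–Nagaev type and a matching lower bound for every model in the class. The $p$-th moment of the error has exponent $\min\{p/2,\ p(1-1/\alpha_*),\ \alpha_*-1\}$. In particular, the rate $1/\sqrt N$ holds in every $\mathbb L^p$ if and only if $\alpha_*=\infty$.

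## 1. Introduction and main results

Consider $N$ individuals with types $\xi^1_t,\dots,\xi^N_t$ in a countable set $E$, and let $m_t=\frac1N\sum_i\delta_{\xi_t^i}$. The types mutate independently according to a conservative, irreducible, non-explosive rate matrix $Q$. In addition, individual $i$ takes the type of individual $j$ at rate $V_{m_t}(\xi^i_t,\xi^j_t)/N$. We write $\|\cdot\|$ for the uniform norm and $\mathcal B_1(E)$ for its unit ball.

**Assumption (A)** (Additive selection). *The rates $V_\mu(x,y)\ge0$ are uniformly bounded by a constant $\|V\|$, and there is a bounded function $\Lambda$ such that*
$$V_\mu(x,y)-V_\mu(y,x)=\Lambda(y)-\Lambda(x)\qquad\text{for all }\mu,x,y.$$

This follows from Assumption (C1) of Cloez and Corujo [7]. The choice $V_\mu(x,y)=\kappa(x)$, $\Lambda=-\kappa$, gives the Fleming–Viot particle system with killing rate $\kappa$.

Let $X$ be the chain generated by $Q$, and set
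$$P_tf(x)=\mathbb E_x\Big[f(X_t)e^{\int_0^t\Lambda(X_s)ds}\Big],\qquad \Phi_t(\mu)=\frac{\mu P_t}{\mu P_t\mathbf 1}.$$
The mean-field limit of $m_t$ is $\mu_t=\Phi_t(\mu_0)$. The quantity we study is
$$e_p(N)=\sup_{t\ge0}\ \sup_{\phi\in\mathcal B_1(E)}\mathbb E\,|m_t(\phi)-\mu_t(\phi)|^p .$$
Theorem 1.5 of [7] states that
$$e_p(N)\le C_pN^{-p/2}\tag{1.1}$$
for every $p\geq 1$, provided $\Phi_t(\mu)$ converges exponentially fast, *uniformly in $\mu$*. This hypothesis excludes every chain with more than one quasi-stationary distribution (QSD), such as subcritical branching processes and random walks with drift. The non-uniform case is proposed as a problem in the final remarks of [7].

### Structure of the paper

Section 1.1 contains the results and their relation to earlier work. Section 1.2 gives criteria for the assumptions and computes the rate in two classical models. The theorems are proved in Section 2, with two lemmas deferred to the appendices.

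### 1.1. Main results

#### 1.1.1. Uniform in time upper bounds

**Assumption (L1)** (Weighted exponential convergence). *There are $\lambda\in\mathbb R$, functions $h>0$ and $W\ge1$, a probability measure $\pi$ with $\pi(h)=1$ and $\pi(W)<\infty$, and $C,\gamma>0$ such that $S_t:=e^{-\lambda t}P_t$ satisfies $\pi S_t=\pi$, $S_th=h$ and*
$$|S_tf-\pi(f)h|\le Ce^{-\gamma t}W\qquad\text{for all }t\ge0\text{ and }|f|\le W.$$

Put $H_t=S_t\mathbf 1$. The next condition prevents the whole population from drifting to infinity.

**Assumption (L2)** (No escape). *The function $h$ is bounded away from zero on each set $\{W\le R\}$, and there are $t_0>0$, $\rho<1$ and $C<\infty$ such that*
$$S_{t_0}W\le\rho\,\big(\inf_EH_{t_0}\big)W+C.$$

Assumption (L2) follows from (L1) when the killing rate has finite support (Example 1). It cannot be dropped in general (Example 5).

The *critical exponent* is
$$\alpha_*=\sup\Big\{\alpha\ge1:\ \sup_{t\ge0}\pi(H_t^\alpha)<\infty\Big\}.$$
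Lemma 2.1 shows that $\alpha_*>1$. In Example 1 it equals $\sup\{\alpha:\pi(h^\alpha)<\infty\}$.

**Assumption (I$_\beta$)** (Initial condition). *The initial types are independent, and $\mu_0:=\mathbb Em_0$ satisfies $\mu_0(W)\le A_0$ and $\mu_0S_s(H_t^\beta)\le A_0$ for all $s,t\geq 0$, with $A_0$ independent of $N$.*

Deterministic initial configurations are allowed. If $\mu_0\le C\pi$, for instance if $\mu_0$ is a fixed law with finite support, then (I$_\beta$) holds for every $\beta\in(1,\alpha_*)$.

**Theorem 1.1** (Uniform in time Fuk–Nagaev inequality). *Let $1<\alpha<\beta$, and assume (A), (L1), (L2) and (I$_\beta$). There are $c,C>0$ such that, for all $N\ge1$ and $u>0$,*
$$\sup_{t\ge0}\ \sup_{\phi\in\mathcal B_1(E)}\mathbb P\big(|m_t(\phi)-\mu_t(\phi)|>u\big)\le Ce^{-cNu^2}+\frac{C}{N^{\alpha-1}u^\alpha}.$$
*The constants depend on the initial condition only through $A_0$.*

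The proof is in Section 2.3. Define
$$r_p(\alpha)=\min\{p/2,\ p(1-1/\alpha),\ \alpha-1\},\qquad r_p(\infty)=p/2.$$
Multiplying the inequality by $pu^{p-1}$ and integrating over $(0,2]$ gives $e_p(N)\le CN^{-r_p(\alpha)}$ for $\alpha\ne p$. This yields the following result.

**Corollary 1.2** (Uniform in time propagation of chaos). *Under the assumptions of Theorem 1.1, $e_p(N)=O(N^{-r})$ for all $p\ge1$ and $r<r_p(\beta)$. If $\beta>\max\{2,1+p/2\}$, then (1.1) holds.*

**Remark 1.1** (The uniform case). Under the assumptions of [7, Thm. 1.5], Lemma 1.7 of that paper gives (L1) with $W=\mathbf 1$. For $t$ fixed and large, uniform convergence gives $h(x)=H_t(x)\Phi_t(\delta_x)(h)\ge\frac12\inf H_t>0$. So (L2) holds, and all deterministic configurations satisfy (I$_\beta$), uniformly and for every $\beta$. Conditioning on $\xi_0$ and using
$$\Phi_t(m_0)(\phi)-\mu_t(\phi)=\frac{(m_0-\mu_0)\big(S_t(\phi-\mu_t(\phi))\big)}{m_0(H_t)},$$
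one recovers that theorem from Corollary 1.2.

#### 1.1.2. Matching lower bounds

The polynomial term in Theorem 1.1 is needed for every model with $\alpha_*<\infty$, and it persists at large times. Note that $\mu_t(\Lambda)\to\pi(\Lambda)=\lambda$.

**Theorem 1.3** (Lower bound). *Assume (A), (L1), (L2), $\alpha_*<\infty$ and $\sup_N\mathbb Em_0(W)<\infty$. For every $p\ge1$,*
$$\limsup_{N\to\infty}\frac1{\log N}\log\Big(\limsup_{t\to\infty}\mathbb E|m_t(\Lambda)-\lambda|^p\Big)\ge-(\alpha_*-1).$$
*If $\alpha_*\le2$, the left-hand side is also at least $-p(1-1/\alpha_*)$.*

The proof is in Section 2.4. For i.i.d. initial types with a non-degenerate law, the central limit theorem at $t=0$ gives $e_p(N)\ge cN^{-p/2}$. Together with Corollary 1.2 and Theorem 1.3, this determines the exponent.

**Corollary 1.4** (Exact exponent). *Assume (A), (L1) and (L2). Let the initial types be i.i.d. with a fixed law $\mu_0\le C\pi$ that is not a Dirac mass. For every $p\ge1$,*
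$$\limsup_{N\to\infty}\frac{\log e_p(N)}{\log N}=-r_p(\alpha_*).$$
*For $p\ge2$, the bound (1.1) holds if $\alpha_*>1+p/2$ and fails if $\alpha_*<1+p/2$. It holds for every $p$ if and only if $\alpha_*=\infty$.*

The exponent has a simple interpretation. An individual of type $x$ has about $H_t(x)$ descendants after time $t$. It therefore shifts the empirical measure by $u$ when $H_t(x)\approx Nu$, and such an individual is present with probability about $N(Nu)^{-\alpha_*}$.

We now compare these results with earlier work. The rate $1/\sqrt N$ in uniform settings goes back, in continuous time, to Rousset [15]; see also [7]. Journel and Rousset [14] added exponential concentration, again under uniform hypotheses, and list sharp estimates without uniformity as an open problem. Theorem 1.1 gives such estimates on countable spaces, and Theorem 1.3 shows that exponential concentration is false whenever $\alpha_*<\infty$.

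The closest non-uniform result is due to Champagnat and Villemonais [5]. They treat Fleming–Viot systems on general spaces, with rebirth on one of the other $N-1$ particles. Assuming $QW\le-\lambda_1W+C$ with $\lambda_1>\|\kappa\|$, they bound the stationary $\mathbb L^1$ error by $N^{-\gamma/(2\|\kappa\|+2\gamma)}$, which is always slower than $N^{-1/2}$. Example 2 gives a comparison. Hard killing in bounded domains is treated in [4, 8]. Long-time estimates for discrete-time models on non-compact spaces, under other hypotheses, appear in [3, 9].

The threshold $\alpha_*=2$ parallels the transition between fully pushed and semi-pushed fronts. That transition was predicted by Birzu, Hallatschek and Korolev [2] and studied rigorously for branching Brownian motions in [16, 12].

Our proofs use the unbiased unnormalised measure of Del Moral and Miclo [11], the backward martingales of [15, 7], and truncation in the manner of Fuk and Nagaev [13]. Backward semigroup methods for concentration in discrete time are developed in [10]. We combine these tools with a one-step Bernstein inequality that needs no carré du champ bound, and with a restart argument.

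### 1.2. Examples

**Example 1** (Killing on a finite set). Assume (L1), and suppose that $\Lambda\ge\lambda$ outside a finite set $E_0$. This is the case if $\Lambda=-\kappa\le0$ has finite support. Stopping $X$ when it hits $E_0$ gives
$$H_t\ge\min\Big\{1,\ \inf_{s\ge0,\,y\in E_0}H_s(y)\Big\}=:c>0.$$
Hence $h=\lim_t H_t\ge c$ and $H_t\le S_th/c=h/c$. With Fatou's lemma, this gives
$$\alpha_*=\sup\{\alpha:\pi(h^\alpha)<\infty\}.$$
By Lemma 2.1(i), $h\le\varepsilon W+C_\varepsilon$ for every $\varepsilon>0$. Since $S_tW\le Ce^{-\gamma t}W+\pi(W)h$, Assumption (L2) holds.

**Example 2** (A drift criterion). Let $\lambda=\lim_t t^{-1}\log P_t(x,x)$. We use the following result of [6, §2 and Thm. 5.1]: if $W\ge1$ and $(Q+\Lambda)W\le\theta W+C\mathbf 1_{E_0}$, with $E_0$ finite and $\theta<\lambda$, then (L1) holds.

Suppose that $W\geq 1$ has finite sublevel sets, that $QW$ is finite, and that $QW\le-\lambda_1W$ outside a finite set $E_0$. Let $\Lambda^+$ and $\Lambda^-$ be the supremum and infimum of $\Lambda$ outside $E_0$, and assume
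$$\lambda_1>\Lambda^+-\min\{\lambda,\Lambda^-\}.$$
Then (L1) holds, with $\theta=\Lambda^+-\lambda_1$. Dynkin's formula gives $P_tW\le e^{\theta t}W+C_t$, and stopping at $E_0$ gives $P_t\mathbf 1\ge ce^{t\min\{\lambda,\Lambda^-\}}$. So (L2) holds as well.

Now let $\beta>1$ satisfy $\beta(\Lambda^+-\lambda)\le\lambda_1$. By concavity, $(Q+\Lambda-\lambda)W^{1/\beta}\le0$ outside $E_0$. Stopping at $E_0$ once more gives $H_t\le CW^{1/\beta}$. Thus (I$_\beta$) holds for independent initial types as soon as $\mu_0(W)$ is bounded.

For $\Lambda=-\kappa$, write $\lambda_0=-\lambda\le\|\kappa\|$. Under the drift condition of [5], the $\mathbb L^1$ error is therefore:

- $O(N^{-1/2})$ if $\lambda_1>2\lambda_0$;
- $O(N^{-(1-\lambda_0/\lambda_1)+\varepsilon})$ for every $\varepsilon>0$ otherwise.

If $\kappa$ has finite support, the condition $\lambda_1>\|\kappa\|$ can be weakened to $\lambda_1>\lambda_0$.

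**Example 3** (Galton–Watson process). Individuals are replaced at rate one by offspring with law $\mathsf p$ and mean $\bar m<1$, where $\mathsf p(0)>0$ and $\mathsf p(\{2,3,\dots\})>0$. Take $E=\{1,2,\dots\}$ and $\Lambda=-\mathsf p(0)\mathbf 1_{\{1\}}$, and let $Q$ be the generator with the jump to $0$ removed. Assume
$$q_*:=\sup\Big\{q:\sum_nn^q\mathsf p(n)<\infty\Big\}>1.$$
Then $\lambda=\bar m-1$ and $h(x)\propto x$. For $1<q<q_*$ and $W(x)=x^q$, one has $QW/W\to q(\bar m-1)$; see [5, §3.2]. Examples 1 and 2 apply and give $\pi(h^q)<\infty$.

For $q>q_*$, the population at time $1$ has an infinite $q$-th moment, and $\pi\ge\pi(1)\delta_1S_1$. Hence $\pi(h^q)=\infty$, and $\alpha_*=q_*$.

So the $\mathbb L^2$ rate is $1/\sqrt N$ if $q_*>2$, and it is strictly slower if $q_*<2$. Convergence to the minimal QSD was previously known under exponential moments [1], and with a slower rate when $q_*>\mathsf p(0)/(1-\bar m)$ [5].

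**Example 4** (Random walk with drift). On $E=\{1,2,\dots\}$, let $X$ jump up at rate $b>0$ and, except from $1$, down at rate $d>b$. Let $\Lambda=-\kappa\mathbf 1_{\{1\}}$ with $0<\kappa<d-\sqrt{bd}$. Put $r=d/(d-\kappa)\in(1,\sqrt{d/b})$. Then
$$h(x)\propto r^x,\qquad\pi(x)\propto(br/d)^x,\qquad\lambda=b(r-1)+d(r^{-1}-1).$$
Example 2 applies with $W(x)=(d/b)^{x/2}$ and $\lambda_1=(\sqrt d-\sqrt b)^2>-\lambda$. By Example 1,
$$\alpha_*=\frac{\log(d/b)}{\log r}-1.$$
This exponent is always finite, and it takes every value in $(1,\infty)$ as $\kappa$ varies. For instance, $b=1$, $d=16$, $\kappa=8$ gives $\alpha_*=3$. Then (1.1) is true for $p<4$ and false for $p>4$.

**Example 5** (Escape to infinity). Take the same walk with $b=2$ and $d=1$, and let $V_\mu(x,y)=-\Lambda(x)=3\cdot\mathbf 1_{\{x\ge2\}}$. Since $\lambda\ge-2$, the result quoted in Example 2 gives (L1) with $W=\mathbf 1$. In particular $\alpha_*=\infty$.

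Until some individual reaches type $1$, the sum $\sum_i2^{-\xi_t^i}$ is a martingale. Once it is below $1/4$, type $1$ is never seen again with probability at least $1/2$. From any configuration, the sum falls below $1/4$ in unit time with probability at least some $c_N>0$. Hence $m_t(\{1\})=0$ eventually, almost surely, and $e_1(N)\ge\pi(1)>0$ for all $N$.

### 1.3. Final remarks

The results determine the exponent but leave some questions open. We do not decide whether (1.1) holds at the endpoint $\alpha_*=1+p/2$, and the lower bound is proved only along a subsequence of $N$. When $\alpha_*=\infty$, Theorem 1.1 gives a Gaussian tail up to an error smaller than any power of $N$, which is weaker than exponential concentration. Unbounded $\Lambda$ is not covered, and neither are models for which (L1) fails.

## 2. Proof of the main results

We assume (A), (L1) and (L2). Replacing $\Lambda$ by $\Lambda-\lambda$, we may suppose $\lambda=0$, so that $S_t=P_t$. Put $a=1+\|\Lambda\|$.

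The constants $c,C>0$ may change from line to line. They never depend on $N$, on time, or on the test function. We take $N$ large throughout, since Theorem 1.1 holds for bounded $N$ by enlarging $C$. A quantity is *negligible* if it is $O(N^{-k})$ for every $k$, uniformly in the other variables.

### 2.1. The unnormalised measure and its martingales

**Lemma 2.1** (Semigroup estimates).

*(i) Under (L1) alone, $S_tW\le CW$ and $H_t,h\le CW^{1/\alpha_0}$, where $\alpha_0=1+\gamma/a$. In particular $\alpha_*\ge\alpha_0$.*

*(ii) If $\mu(W)\le R$, then $\mu(h)$ and $\mu(H_t)$ lie in $[c,C]$, and $|\Phi_t(\mu)(\phi)-\pi(\phi)|\le Ce^{-\gamma t}$ for $\phi\in\mathcal B_1(E)$. Here the constants depend on $R$.*

*Proof.* Taking $f=W$ in (L1), first at $t=0$ and then at general $t$, gives $h\le CW$ and $S_tW\le CW$.

Fix $x$, and define $s$ by $e^{(a+\gamma)s}=W(x)$. For $t\le s$ we have $H_t(x)\le e^{as}=W(x)^{1/\alpha_0}$. For $t\ge s$ we have $|H_t(x)-H_s(x)|\le Ce^{-\gamma s}W(x)=CW(x)^{1/\alpha_0}$. This proves (i).

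In (ii), $\mu(W\le2R)\ge1/2$, so $\mu(h)\ge c$ by (L2). The bounds on $\mu(H_t)$ follow from (L1) for large $t$, and from $e^{-at}\le H_t\le e^{at}$ for bounded $t$. Finally, apply (L1) to $\phi-\pi(\phi)$. ∎

Define
$$Z_t=\exp\int_0^tm_s(\Lambda)\,ds,\qquad\nu_t=Z_tm_t,$$
so that $e^{-at}\le Z_t\le e^{at}$.

**Lemma 2.2** (One-step Bernstein inequality). *There is $K\ge1$ with the following property. If the initial types are independent, $\mu=\mathbb Em_0$, $r\in[0,1]$ and $\|f\|\le1/K$, then*
$$\mathbb E\exp\big(N\nu_r(f)\big)\le\exp\big(N\mu S_r(f+Kf^2)\big).$$

The proof is in Appendix A. Applying the lemma to $\varepsilon f$ and letting $\varepsilon\to0^\pm$ gives $\mathbb E\nu_r(f)=\mu S_rf$. By the Markov property,
$$\mathbb E[\nu_{s+t}(f)\mid\mathcal F_s]=\nu_s(S_tf)\tag{2.1}$$
for $f$ bounded or nonnegative. Taking instead $\varepsilon=\pm1/(K\sqrt N)$ gives $\operatorname{Var}\nu_r(f)\le C/N$ for $\|f\|\le1$. The increments of the martingale $s\mapsto\nu_s(H_{t_0-s})$ are orthogonal. Hence $\operatorname{Var}Z_{t_0}\le C/N$, uniformly over deterministic initial configurations.

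**Lemma 2.3** (Lyapunov bound). *There is $\gamma'>0$ such that, from any configuration,*
$$\mathbb E\sqrt{m_t(W)}\le Ce^{-\gamma't}\sqrt{m_0(W)}+C.$$

*Proof.* We have $\mathbb EZ_{t_0}\ge\inf H_{t_0}$ and $Z_{t_0}\ge e^{-at_0}$. The variance bound therefore gives $\mathbb EZ_{t_0}^{-1}\le(\inf H_{t_0})^{-1}+CN^{-1/2}$. By the Cauchy–Schwarz inequality, (2.1) and (L2),
$$\Big(\mathbb E\sqrt{m_{t_0}(W)}\Big)^2\le m_0(S_{t_0}W)\,\mathbb EZ_{t_0}^{-1}\le\frac{1+\rho}2\,m_0(W)+C.$$
Iterate this inequality. For $t\le t_0$, use $\mathbb Em_t(W)\le e^{at_0}m_0(S_tW)\le Cm_0(W)$. ∎

### 2.2. Estimates on a window of polylogarithmic length

Fix $\alpha>1$ and $R\ge1$, and set
$$\ell=\lceil(\log N)^2\rceil,\qquad L=3\ell^2,\qquad\psi(x)=x\min\{x,N^2\}^{\alpha-1}.$$
For $x\ge0$ and $0<B\le N^2$,
$$x\mathbf 1_{x>B}\le B^{1-\alpha}\psi(x),\qquad x\min\{x,B\}\le\begin{cases}B^{2-\alpha}\psi(x)&\text{if }\alpha\le2,\\1+\psi(x)&\text{if }\alpha>2.\end{cases}\tag{2.2}$$

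Fix an offset $r\in[0,1)$. In this subsection and in Appendix B, $\nu_k$, $Z_k$ and $\mathcal F_k$ denote the values at time $r+k$. We write $\mu=\mathbb Em_0$ for the mean empirical measure at time zero, and $\bar\nu_k=\mu S_{r+k}=\mathbb E\nu_k$.

Call the initial condition *admissible* if the initial types are independent and
$$\mu(W)\le R,\qquad\bar\nu_k\big(\psi(H_j)\big)\le L^3\quad\text{for all integers }0\le j,k\le L.$$

**Lemma 2.4** (Deviations of stopped martingales). *Let the initial condition be admissible. Let $n+j\le L$ and $|F|\le H_j$, and let $\tau$ be an $(\mathcal F_k)$-stopping time with $Z_k\le R_1$ for $k<\tau$, where $R_1\geq1$ is a constant. Put*
$$f_k=S_{n-k}F,\qquad\Delta=\nu_{\tau\wedge n}(f_{\tau\wedge n})-\bar\nu_n(F),\qquad\sigma^2=1+\mathbf 1_{\alpha>2}\sum_{k=0}^n\bar\nu_k\big(\min\{f_k^2,N^4\}\big).$$
*Then $\sigma^2\le CL^4$. Moreover, there is $C_1$ such that the following hold for $1/N\le v\le N$, with $\varepsilon(v)=L^{C_1}(Nv)^{1-\alpha}$.*

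*(a) $\mathbb P(|\Delta|>v)\le2e^{-cNv^2/\sigma^2}+C\varepsilon(v)/v$.*

*(b) If $\varepsilon(v)\le v/4$ and $Nv^2\ge L^5$, then $\mathbb E(\Delta-v)^+\le2\varepsilon(v)$. If in addition $F\le0$, then $\mathbb E(\Delta-v)^+$ is negligible.*

The proof is in Appendix B.

**Proposition 2.5** (Error on a window). *Let the initial condition be admissible, let $n\le L$, and put $T=r+n$.*

*(i) $\mathbb P(Z_n<c)\le L^CN^{1-\alpha}$.*

*(ii) Suppose also that $\bar\nu_{n-i}(\psi(H_i))\le A$ for $0\le i\le\ell\wedge n$, where $A$ is a constant. Then, for $\phi\in\mathcal B_1(E)$ and $0<u\le2$,*
$$\mathbb P\big(|m_T(\phi)-\Phi_T(\mu)(\phi)|>u\big)\le2e^{-cNu^2}+L^CN^{1-\alpha}u^{-\alpha}.$$

*Proof.* By Lemma 2.1, $c_0\le\bar\nu_k(\mathbf 1)\le C_0$ for some constants $C_0$ and $c_0\in(0,1]$. Let $\tau$ be the first $k$ with $Z_k>C_0+1$.

Apply Lemma 2.4(a) with $F=\mathbf 1$ and $v=c_0/2$, for each horizon $k\le n$. The Gaussian terms are negligible, because $\sigma^2\le CL^4$. If $\tau=k\le n$, then $\Delta>1$ for horizon $k$. If $\tau>n$ and $Z_n<c_0/2$, then $\Delta<-v$ for horizon $n$. Hence the event
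$$\Omega_0=\{\tau>n,\ Z_n\ge c_0/2\}$$
has probability at least $1-L^CN^{1-\alpha}$. This proves (i).

For (ii), take $F=\frac12(\phi-\Phi_T(\mu)(\phi))$, so that $|F|\le\mathbf 1$ and $\bar\nu_n(F)=0$. On $\Omega_0$,
$$|m_T(\phi)-\Phi_T(\mu)(\phi)|\le4|\Delta|/c_0.$$
Apply Lemma 2.4(a) with $v=c_0u/4$; the claim is trivial if $v<1/N$. It remains to show that $\sigma^2\le C$ when $\alpha>2$.

Write $i=n-k$. Lemma 2.1 gives $|\pi(F)|\le Ce^{-\gamma T}$, so $|f_k|\le Ce^{-\gamma i}W$ by (L1). Also $|f_k|\le H_i$. With $\theta=(\alpha-2)/(\alpha-1)$,
$$\min\{f_k^2,N^4\}\le|f_k|\min\{H_i,N^2\}\le|f_k|^\theta\psi(H_i)^{1-\theta}.$$
By Hölder's inequality, the $k$-th term of $\sigma^2$ is at most $Ce^{-\gamma\theta i}\,\bar\nu_{n-i}(\psi(H_i))^{1-\theta}$. The sum over $i\le\ell$ is bounded, and the sum over $i>\ell$ is negligible. ∎

### 2.3. Proof of Theorem 1.1

We first show that the system is frequently in an admissible configuration. Suppose that $\sup_t\pi(H_t^\alpha)<\infty$. Since $\psi(H_j)\le CN^{2\alpha-2}W$, Assumption (L1) gives
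$$mS_k\psi(H_j)\le m(h)\pi(H_j^\alpha)+CN^{2\alpha}e^{-\gamma k}m(W)\le Cm(W)\qquad\text{for }k\ge\ell,\tag{2.3}$$
for every probability measure $m$.

**Lemma 2.6** (Restart). *Suppose that $\sup_t\pi(H_t^\alpha)<\infty$ and $\sup_N\mathbb Em_0(W)<\infty$. There is $R$ with the following property. Let $\mathcal G$ be the set of configurations that are admissible for $(\alpha,R)$ with offset zero. For $t\geq 0$, let $\vartheta$ be the first time in $\{t,t+1,\dots\}$ at which the system is in $\mathcal G$. Then $\mathbb P(\vartheta>t+2\ell^2)$ is negligible, uniformly in $t$.*

*Proof.* Put
$$\Psi=W+(L+1)^{-2}\sum_{0\le j,k\le L}S_k\psi(H_j).$$
For fixed $R$ and large $N$, a configuration with $m(\Psi)\le R$ belongs to $\mathcal G$.

If $m_0(W)\le e^{2\gamma'\ell}$, then Lemma 2.3 gives a constant $R_0$ such that $m_\ell(W)\le R_0$ with probability at least $1/2$.

Next, start from a configuration with $m_0(W)\le R_0$. By Lemma 2.1(i), it is admissible for $(\alpha_0,R_0)$. Proposition 2.5(i), applied with the exponent $\alpha_0$, gives $\mathbb P(Z_\ell<c)\le1/4$. Moreover $\mathbb E\nu_\ell(\Psi)\le C$, by (2.1) and (2.3). By Markov's inequality, there is a constant $R$ such that $m_\ell(\Psi)\le R$ with probability at least $1/2$.

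Thus a time block of length $2\ell$ that starts with $m(W)\le e^{2\gamma'\ell}$ ends in $\mathcal G$ with probability at least $1/4$. By Lemma 2.3, $\mathbb P(m_s(W)>e^{2\gamma'\ell})\le Ce^{-\gamma'\ell}$ for all $s$. Using $\ell$ consecutive blocks, we obtain
$$\mathbb P(\vartheta>t+2\ell^2)\le(3/4)^\ell+C\ell e^{-\gamma'\ell}.\qquad∎$$

*Proof of Theorem 1.1.* We may assume $N^{1/\alpha-1}\le u\le2$, since otherwise there is nothing to prove. Letting $s\to\infty$ in (I$_\beta$) and using $\mu_0(h)\ge c$, we get $\sup_t\pi(H_t^\beta)<\infty$. We apply the preceding results with the exponent $\beta$ in place of $\alpha$. Fix a time $T$.

If $T\le L$, let $r$ be the fractional part of $T$. By (I$_\beta$), Proposition 2.5(ii) applies directly.

If $T>L$, apply Lemma 2.6 with $t=T-L$. Outside an event of negligible probability, $n=T-\vartheta$ is an integer in $[\ell^2,L]$. Conditionally on $\mathcal F_\vartheta$, the restarted system is admissible. It satisfies the extra condition of Proposition 2.5(ii) by (2.3), because $n-i\ge\ell$ for $i\le\ell$. By Lemma 2.1(ii), both $\Phi_n(m_\vartheta)(\phi)$ and $\mu_T(\phi)$ are negligibly close to $\pi(\phi)$, so they differ by at most $u/2$.

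In both cases,
$$\mathbb P\big(|m_T(\phi)-\mu_T(\phi)|>u\big)\le2e^{-cNu^2}+L^CN(Nu)^{-\beta}.$$
Since $Nu\ge N^{1/\alpha}$, we have $L^C(Nu)^{-\beta}\le C(Nu)^{-\alpha}$. ∎

### 2.4. Proof of Theorem 1.3

Fix $0\le\omega<\min\{1/2,1-1/\alpha_*\}$ and $\zeta\in(0,1)$. Choose $1<\alpha<\alpha_*<\beta$ so close to $\alpha_*$ that $\omega<1-1/\alpha$ and $\beta-\alpha<\zeta(\alpha-1)$. Put
$$u=\tfrac12N^{-\omega},\qquad v=uN^\zeta,\qquad b=10Nu.$$
With $\varepsilon(\cdot)$ as in Lemma 2.4, these choices give
$$\varepsilon(u/2)=o(u),\qquad L^3b^{1-\alpha}=o(u),\qquad\varepsilon(v)=o(b^{1-\beta}),\qquad L^5=o(Nu^2).\tag{2.4}$$
In particular, Lemma 2.4(b) applies at the levels $u/2$ and $v$.

**Step 1: a heavy tail.** *For infinitely many $N$, there is an integer $j\le\ell$ such that $g:=H_j\mathbf 1_{H_j>b}$ satisfies $\pi(g)\ge b^{1-\beta}$.*

Suppose not. Then $\pi(H_j>b)\le b^{-\beta}$ for all large $N$ and all $j\le\ell$. For $j>\ell$ we have $\pi(|H_j-H_\ell|)\le Ce^{-\gamma\ell}$, so $\pi(H_j>2b)\le2b^{-\beta}$. The values of $b$ tend to infinity, and their consecutive ratios tend to $1$. Hence $\sup_j\pi(H_j>x)\le Cx^{-\beta}$ for all $x\ge1$. Since $H_t\le e^aH_{\lfloor t\rfloor}$, this gives $\alpha_*\ge\beta$, a contradiction.

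**Step 2: a deviation of $Z$.** Take a large such $N$, and start from any configuration in the set $\mathcal G$ of Lemma 2.6, with offset zero. Let $n=\ell+j$, let $\tau$ be the first integer $k$ with $|Z_k-1|>u$, and let $\mathsf P=\mathbb P(\tau\le n)$. We claim that
$$\mathsf P\ge cN^{1-(1-\omega)\beta-\zeta}.\tag{2.5}$$
The exponent is negative, so we may assume $\mathsf P<1/2$.

Consider the martingales
$$M_k=\nu_k(H_{n-k})\quad(k\le n),\qquad M'_k=\nu_k\big(S_{\ell-k}(H_j-g)\big),\quad M''_k=\nu_k(S_{\ell-k}g)\quad(k\le\ell).$$
Then $M_k=M'_k+M''_k$ for $k\le\ell$. Write $z=M_0$ and $y=M_0''$. By (L1), Lemma 2.1(ii) and Step 1 for the lower bound, and by (2.2), admissibility and (2.4) for the upper bound,
$$cb^{1-\beta}\le y\le L^3b^{1-\alpha}\le u/2.$$
By Lemma 2.4(a), $\mathbb P(|M_{\tau\wedge n}-z|>u)\to0$. On $\{\tau>n\}$ we have $M_n=Z_n\in[1-u,1+u]$. Since $\mathsf P<1/2$, it follows that $|z-1|\le2u$.

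First, optional stopping and Lemma 2.4(b) for $M''$ give
$$y=\mathbb EM''_{\tau\wedge\ell}\le\mathbb E[M''_\ell;\tau>\ell]+(y+v)\mathsf P+2\varepsilon(v).\tag{2.6}$$

Second, let $D=(M'_0-M'_{\tau\wedge\ell}-u/2)^+$. Its expectation is negligible, by Lemma 2.4(b) with $F=g-H_j\le0$. On $\{\tau>\ell\}$,
$$M'_\ell\ge z-y-u/2-D\ge1-3u-D.$$
On the same event $Z_\ell\ge1/2$, so $M''_\ell=Z_\ell m_\ell(g)$ is either zero or at least $b/(2N)=5u$. Therefore
$$M''_\ell\le5(M''_\ell-4u)^+\le5(M_\ell-1-u)^++5D\qquad\text{on }\{\tau>\ell\}.$$
The process $(M_{\tau\wedge k}-1-u)^+$ is a submartingale, so
$$\mathbb E[M''_\ell;\tau>\ell]\le5\,\mathbb E(M_{\tau\wedge n}-1-u)^++5\,\mathbb ED.\tag{2.7}$$

Third, $(M_{\tau\wedge n}-1-u)^+$ vanishes on $\{\tau>n\}$, and it is always at most $2v+(M_{\tau\wedge n}-z-v)^+$. Lemma 2.4(b) gives
$$\mathbb E(M_{\tau\wedge n}-1-u)^+\le2v\mathsf P+2\varepsilon(v).\tag{2.8}$$

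Combining (2.6)–(2.8) yields $y\le12v\mathsf P+12\varepsilon(v)+5\,\mathbb ED$. The last two terms are $o(y)$ by (2.4). Hence $\mathsf P\ge cb^{1-\beta}/v$, which is (2.5).

**Step 3: conclusion.** On $\{\tau\le n\}$ we have $\int_0^n|m_s(\Lambda)|\,ds\ge|\log Z_\tau|\ge u/2$. Note that $2\ell^2+n\le L$. By Lemma 2.6 and the strong Markov property, for every $t\ge0$,
$$\mathbb P\Big(\int_t^{t+L}|m_s(\Lambda)|\,ds\ge u/2\Big)\ge cN^{1-(1-\omega)\beta-\zeta}.$$
By Jensen's inequality, for infinitely many $N$,
$$\limsup_{t\to\infty}\mathbb E|m_t(\Lambda)|^p\ge cL^{-p}N^{-\omega p+1-(1-\omega)\beta-\zeta}.$$
Let $\zeta\to0$ and $\beta\to\alpha_*$. The left-hand side in Theorem 1.3 is then at least $-\omega p+1-(1-\omega)\alpha_*$. Taking $\omega=0$ gives the first claim. When $\alpha_*\le2$, letting $\omega\uparrow1-1/\alpha_*$ gives the second. ∎

## Appendix A. Proof of Lemma 2.2

Put $A=24e^a(2a+\|V\|)$ and $K=4e^{2a+A}$. For $0\le t\le r$, let
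$$g_t=S_{r-t}(f^2),\qquad U_t=S_{r-t}f+e^{a+A(r-t)}g_t.$$
We have $(S_{r-t}f)^2\le e^ag_t$ and $g_t\le e^a\|f\|^2$. Since $\|f\|\le1/K$, it follows that
$$|Z_tU_t|\le\tfrac12,\qquad U_t^2\le4e^ag_t.$$
The backward equation gives $(\partial_t+Q)U_t=-\Lambda U_t-Ae^{a+A(r-t)}g_t$.

Consider the positive bounded process
$$\Pi_t=\prod_{i=1}^N\big(1+Z_tU_t(\xi_t^i)\big).$$
It is affine in each $U_t(\xi^i_t)$, so mutation produces no second-order term. By Dynkin's formula, its drift is
$$NZ_t\Pi_t\;m_t\left(\frac{J_t-Ae^{a+A(r-t)}g_t}{1+Z_tU_t}\right),$$
where
$$J_t(x)=\big(m_t(\Lambda)-\Lambda(x)\big)U_t(x)+\sum_ym_t(y)V_{m_t}(x,y)\big(U_t(y)-U_t(x)\big).$$
Assumption (A) gives $m_t(J_t)=0$. Also $|J_t|\le(2a+\|V\|)\big(|U_t|+m_t(|U_t|)\big)$. Hence
$$m_t\Big(\frac{J_t}{1+Z_tU_t}\Big)\le2e^am_t(|J_tU_t|)\le16e^{2a}(2a+\|V\|)\,m_t(g_t)=\tfrac23Ae^am_t(g_t).$$
Since $(1+Z_tU_t)^{-1}\ge2/3$, the drift is nonpositive. So $\Pi$ is a bounded local supermartingale, and therefore a supermartingale.

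At time $r$, we have $Z_rU_r\ge Z_rf+(Z_rf)^2$. The inequality $e^w\le1+w+w^2$ for $|w|\le1$ gives $\Pi_r\ge\exp(N\nu_r(f))$. At time zero, independence gives
$$\mathbb E\Pi_0\le\exp\big(N\mu(U_0)\big)\le\exp\big(N\mu S_r(f+Kf^2)\big).\qquad∎$$

## Appendix B. Proof of Lemma 2.4

Write $G_k=H_{j+n-k}$, so that $|f_k|\le G_k$ and $S_{i-k}G_i=G_k$ for $i\geq k$. The bound $\sigma^2\le CL^4$ follows from (2.2) and admissibility. For a small constant $c_1>0$ to be chosen, put
$$\delta=L^{-5},\qquad s=\min\Big\{\frac{c_1Nv}{\sigma^2},\frac\ell v\Big\},\qquad B=\frac{\delta N}s.$$
Then $\delta Nv/\ell\le B\le N^2$. Let $[x]$ be the projection of $x$ onto $[-B,B]$, and set
$$q(x)=[x]+K'\frac sN[x]^2,\qquad K'=KR_1.$$
Define functions backwards by $U_n=F$ and $U_k=S_1q(U_{k+1})$. Since $|q(x)|\le(1+K'\delta)|x|$, we have $|U_k|\le2G_k$. If $F\le0$, then $U_k\le0$ for all $k$.

**Step 1: decomposition.** Let $\bar\tau=\tau\wedge n$ and
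$$\Xi=\nu_0([U_0])-\bar\nu_0(q(U_0))+\sum_{k=1}^{\bar\tau}\Big(\nu_k([U_k])-\nu_{k-1}(U_{k-1})\Big).$$
On $\{k<\bar\tau\}$, the function $\frac sNZ_k[U_{k+1}]$ has norm at most $\delta R_1\le1/K$. Lemma 2.2, applied conditionally on $\mathcal F_k$, gives
$$\mathbb E\big[e^{s\nu_{k+1}([U_{k+1}])}\mid\mathcal F_k\big]\le e^{s\nu_k(U_k)}.$$
The same lemma on the time interval $[0,r]$ handles the first difference in $\Xi$. Therefore $\mathbb Ee^{s\Xi}\le1$.

Put $d_k=q(U_k)-U_k$ and $x_k=(U_k-B)^+$. Then $d_k\ge-x_k$, $U_k-[U_k]\le x_k$, and
$$U_k-f_k=\sum_{i=k+1}^nS_{i-k}d_i.\tag{B.1}$$
Telescoping gives
$$\nu_{\bar\tau}(U_{\bar\tau})\le\Xi+\bar\nu_0(q(U_0))+\sum_{k\le\bar\tau}\nu_k(x_k).$$
Using (B.1) at $k=\bar\tau$ and at $k=0$, we obtain
$$\Delta\le\Xi+Y+\sum_{k=0}^n\bar\nu_k(d_k),\qquad Y:=\sum_{i=0}^n\nu_{i\wedge\bar\tau}\big(S_{i-i\wedge\bar\tau}\,x_i\big)\ge0.\tag{B.2}$$
By optional stopping, $\mathbb EY=\sum_i\bar\nu_i(x_i)$. If $F\le0$, then $Y=0$.

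**Step 2: the error terms.** Let $o_k=|U_k|\mathbf 1_{|U_k|>B}$. By (2.2) and admissibility, $\bar\nu_k(o_k)\le CL^3B^{1-\alpha}$. Hence $\mathbb EY\le CL^4B^{1-\alpha}$. Moreover,
$$|d_k|\le K'\frac sN[U_k]^2+o_k\le2K'\delta G_k+o_k.\tag{B.3}$$

If $\alpha\le2$, then (2.2) gives $\bar\nu_k([U_k]^2)\le CL^3B^{2-\alpha}$.

If $\alpha>2$, then (B.1) and (B.3) give $|U_k-f_k|\le2K'\delta LG_k+w_k$, where $w_k=\sum_{i>k}S_{i-k}o_i$ satisfies $\bar\nu_k(w_k)\le CL^4B^{1-\alpha}$. Since $2K'\delta L\le1$,
$$[U_k]^2\le3\min\{f_k^2,N^4\}+6K'\delta L\,G_k\min\{G_k,B\}+3Bw_k.$$
By (2.2), the middle terms contribute at most $C\delta L^5=C$ after integrating against $\bar\nu_k$ and summing over $k$.

In both cases,
$$\sum_k\bar\nu_k([U_k]^2)\le C\sigma^2+CL^5B^{2-\alpha}.$$
Since $sB/N=L^{-5}$, (B.3) now gives
$$\sum_k\bar\nu_k(d_k)\le C\frac sN\sigma^2+CL^4B^{1-\alpha}.$$
Choose $c_1$ so that the first term is at most $v/4$. Because $B\ge\delta Nv/\ell$, we can choose $C_1$ so that the second term and $\mathbb EY$ are both at most $\varepsilon(v)$. Then (B.2) becomes
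$$\Delta\le v/4+\varepsilon(v)+\Xi+Y,\qquad\mathbb Ee^{s\Xi}\le1,\qquad\mathbb EY\le\varepsilon(v).$$

**Step 3: conclusion.** Part (a) is trivial if $\varepsilon(v)>v/4$. Otherwise,
$$\mathbb P(\Delta>v)\le\mathbb P(\Xi>v/4)+\mathbb P(Y>v/4)\le e^{-c_1Nv^2/(4\sigma^2)}+e^{-\ell/4}+4\varepsilon(v)/v.$$
Here $e^{-\ell/4}\le N^{1-2\alpha}\le\varepsilon(v)/v$. The same bound for $-F$ completes the proof of (a).

Under the hypotheses of (b), we have $s=\ell/v$. Using $x^+\le e^{sx}/s$,
$$\mathbb E(\Delta-v)^+\le\mathbb E(\Xi-v/2)^++\mathbb EY\le\frac v\ell e^{-\ell/2}+\mathbb EY.$$
The first term is negligible, and hence at most $\varepsilon(v)$. The second is at most $\varepsilon(v)$, and it vanishes if $F\le0$. ∎
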